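\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cat}{\mathrm{Cat}}

\title{Crossings and components of chord diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the birth of the giant component in a uniformly random chord diagram
with $n$ chords and $m$ crossings. The threshold is
$m=\pi^{-2}n(\log n+3\log\log n)$ and the critical window has width of order $n$.
Inside the window we show that the component sizes converge to the
Aldous--Pitman fragmentation of the continuum random tree. Below it we find the
size of the largest component up to logarithmic factors. This settles the
threshold problem left open by Acan and Pittel, and corrects part of the range
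they announced.
\end{abstract}
\maketitle

\section{Introduction}

We study the phase transition of random chord diagrams. Choose a diagram
uniformly among those with $n$ chords and $m$ crossings, and join two chords
when they cross. Let $L_1\ge L_2\ge\cdots$ be the numbers of chords in the
components of this graph. We determine when $L_1$ becomes of order $n$.

\begin{theorem}\label{main}
Let $0\le m\le\binom n2$, and write
$$m=\frac{n}{\pi^2}\,(\log n+3\log\log n+x_n).$$
\begin{enumerate}
\item[(i)] If $x_n\to-\infty$, then $L_1/n\to0$ in probability.
\item[(ii)] If $x_n\to x\in\mathbb R$, then $(L_1/n,L_2/n,\ldots)$ converges in
law to the Aldous--Pitman fragmentation $F(\mu)$ at time
$\mu=8\pi^{-3/2}e^{-x/2-\pi^2/4}$.
\item[(iii)] If $x_n\to+\infty$, then $L_1/n\to1$ in probability.
\end{enumerate}
\end{theorem}

By \cite{ap}, case (ii) implies that the proportion of chords in the component
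of a random chord tends in law to $Z^2/(Z^2+\mu^2)$, with $Z$ a standard
Gaussian. Below the window we can be more precise. We write w.h.p.\ for ``with
probability tending to one''.

\begin{theorem}\label{sub}
There is an absolute constant $C$ such that, for every $m=m(n)$, w.h.p.
$$L_1\le C\,e^{\pi^2m/n}\log n .$$
If $m/n\to\infty$, $x_n\to-\infty$ and $\omega_n\to\infty$, then w.h.p.
$$L_1\ge (n/m)^3\,e^{\pi^2m/n}/\omega_n .$$
\end{theorem}

Thus $L_1=O(\log n)$ for every $m=O(n)$, and $L_1=n^{\pi^2c+o(1)}$ when
$m/(n\log n)\to c<1/\pi^2$. On the way we estimate the number $T_{n,m}$ of
diagrams with $n$ chords and $m$ crossings. Let $\Cat_n$ be the Catalan number.

\begin{proposition}\label{enum}
If $n\le m=o(n^{3/2})$ and $q=m/(m+n)$, then
$$T_{n,m}\sim\Cat_n\binom{n+m-1}{m}\prod_{j\ge1}(1-q^j)^3 .$$
\end{proposition}

When $m$ is not prescribed, Flajolet and Noy \cite{fn} showed that a random
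diagram consists of one large component and a few isolated chords. The model
with $m$ prescribed is due to Acan and Pittel \cite{acp}. They obtained the
formula of Proposition \ref{enum} for $m$ up to about $(2/\pi^2)n\log n$, and
proved that $L_1=O(\log n)$ for $m\le n/14$. They also stated that some
component contains almost all the crossings and a positive fraction of the
chords whenever $m/(n\log n)\to c\in(0,2/\pi^2)$. The location of the threshold
and the case of larger $m$ were left open.

For $c>1/\pi^2$ our results confirm that there is a giant component. For
$c<1/\pi^2$ they contradict the statement of \cite{acp}. We have not identified
the step of \cite{acp} that is responsible, so we prove the absence of a giant
in this range twice, in Sections 5 and 6. The constant can also be anticipated
from Proposition \ref{enum}: that formula predicts $n^{(1-\pi^2c)/2+o(1)}$ ways
of splitting the diagram into two macroscopic parts that do not cross each other.

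We start from the method used by Corteel \cite{co} for crossings of permutations
and the exclusion process. An arc diagram is read as a weighted lattice path,
and the crossings created at height $h$ are counted by a $q$-integer. For
matchings this encoding is classical \cite{fl}. We use it both for exact
formulas and to compare different densities of crossings. The limit $F(\mu)$ is
known to govern other transitions, such as that of parking blocks \cite{cl}.

Section 2 fixes the notation. Section 3 treats diagrams weighted by crossings,
and Section 4 passes to a fixed number of crossings and proves Proposition
\ref{enum}. The critical window is in Section 5 and Theorem \ref{sub} is in
Section 6. Section 7 completes the proof of Theorem \ref{main}.

\section{Definitions}

A \emph{diagram} of size $n$ is a partition of $[2n]=\{1,\ldots,2n\}$ into $n$
pairs, called chords. The chords $\{a<b\}$ and $\{c<d\}$ \emph{cross} if
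$a<c<b<d$. Put $T_n(q)=\sum_mT_{n,m}q^m$, with $T_0=1$.

We use two laws on diagrams of size $n$. The law $\PP_{n,m}$ is uniform on the
diagrams with $m$ crossings. For $q>0$, the law $\PP_n^q$ gives probability
$q^m/T_n(q)$ to each diagram with $m$ crossings. We write $X_n$ for the number
of crossings under $\PP^q_n$. Both laws are invariant under the rotation
$i\mapsto i+1$ modulo $2n$.

\begin{definition}
An interval of $[2n]$ is \emph{closed} if it is a union of chords, and its size
is then its number of chords. A nonempty closed interval is
\emph{indecomposable} if it is not the concatenation of two nonempty closed
intervals. The \emph{span} of a component is the smallest interval containing
its points. A span is \emph{inner} if it does not contain the point $1$.
\end{definition}

We write $I_n(q)$ for the part of $T_n(q)$ that comes from diagrams in which
$[2n]$ is indecomposable.

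For example, the diagram $\{1,7\},\{2,4\},\{3,5\},\{6,8\},\{9,10\}$ has two
crossings and three components. The spans are $[1,8]$, $[2,5]$ and $[9,10]$,
and the last two are inner.

A chord inside a closed interval never crosses a chord outside it. Hence
crossings add when one diagram is inserted into a gap of another, and a closed
interval that meets a component contains it.

\begin{lemma}\label{span}
Taking spans is a bijection from components to indecomposable closed intervals.
Two spans are nested or disjoint. Two points lie in the same component if and
only if no inner span contains exactly one of them.
\end{lemma}

\noindent{\bf Proof.}
Let $J$ be the span of a component $A$. A chord not in $A$ with exactly one
point in $J$ would separate $\min A$ from $\max A$. It would then cross a chord
of $A$, which is impossible. So $J$ is closed, and it is indecomposable because
its two ends are in $A$. Conversely, in an indecomposable closed interval, the
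span of the component of the first point is a closed initial segment, hence the
whole interval.

If two spans meet, one of them contains an end of the other, and so contains
the other. For two different components with nested spans, the smaller span is
inner and avoids the other component. If the spans are disjoint, one of them is
inner. This gives the last statement. \qed\\

We now describe the limit object. The sequence $F(\mu)$ lists in decreasing
order the masses of the pieces obtained by cutting the Brownian continuum
random tree at the points of a Poisson process of rate $\mu$ per unit length
\cite{ap}. We need only the following description \cite{al,ap}.

The subtree spanned by the root and $k$ independent random leaves is one of the
$(2k-3)!!$ planted binary trees with leaves labelled by $[k]$, where
$(-1)!!=1$. It has $2k-1$ edges. The joint density of its shape and its edge
lengths is $\ell e^{-\ell^2/2}$, where $\ell$ is the total length. For
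$\emptyset\ne A\subseteq[k]$, let $M_A$ be the number of cuts on the edge whose
set of descendant leaves is $A$, with $M_A=0$ if there is no such edge. Leaves
$i$ and $j$ are in the same piece if and only if $M_A=0$ for every $A$ that
contains exactly one of them.

\section{Crossings and weighted paths}

\subsection{The encoding}

Read a diagram from left to right. Take an up step when a chord opens and a
down step when a chord closes. Label each down step by the number of chords
that are still open and were opened after the chord being closed. A down step
starting at height $h$ has a label in $\{0,\ldots,h-1\}$. This is a bijection
with labelled Dyck paths, and the labels add up to the number of crossings. The
example of Section 2 gives $UUUDDUDDUD$ with labels $1,0,1,0,0$.

With $[h]_q=1+q+\cdots+q^{h-1}$, we obtain
\begin{equation}\label{path}
T_n(q)=\sum_{\omega}W_q(\omega),\qquad
W_q(\omega)=\prod_{i=1}^{2n}\bigl[\max(\omega_{i-1},\omega_i)\bigr]_q^{1/2},
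\end{equation}
where $\omega=(\omega_0,\ldots,\omega_{2n})$ runs over the height sequences of
Dyck paths. Indeed, each level is crossed as often upwards as downwards.

Two evaluations of this sum are known. The first is the Touchard--Riordan
formula \cite{to,ri}:
\begin{equation}\label{TR}
(1-q)^nT_n(q)=\sum_{j=0}^n(-1)^j\left(\binom{2n}{n-j}-\binom{2n}{n-j-1}\right)q^{\binom{j+1}2}.
\end{equation}
The second expresses $T_n(q)$, for $0<q<1$, as a moment of the $q$-Hermite
weight \cite{isv}:
\begin{equation}\label{int}
(1-q)^nT_n(q)=\frac2\pi\int_0^\pi(2\cos\theta)^{2n}\sin^2\theta
\prod_{j\ge1}(1-q^j)\,|1-q^je^{2i\theta}|^2\,d\theta .
\end{equation}

\subsection{Two comparison lemmas}

The first proof adapts the count of sign changes that is classical for
B-splines \cite{cs}.

\begin{lemma}\label{lc}
The sequence $(T_{n,m})_{0\le m\le\binom n2}$ is positive and log-concave.
\end{lemma}

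\noindent{\bf Proof.}
The path $U^nD^n$ alone gives positivity. Fix $\rho>0$ and put
$f=(1-\rho q)T_n(q)$. By (\ref{TR}),
$$(1-q)^nf=\sum_{j=0}^n(-1)^jb_j\,(q^{e_j}-\rho q^{e_j+1}),\qquad b_j>0,\quad e_j+1\le e_{j+1}.$$
The second term of each pair has the sign of the first term of the next pair.
So the coefficients of this polynomial change sign $n+1$ times. As in the proof
of Descartes' rule, multiplication by $1-q$ adds at least one sign change.
Hence $f$ has at most one.

If $T_{n,m}/T_{n,m-1}<\rho<T_{n,m+1}/T_{n,m}$, then the coefficients of
$1,q^m,q^{m+1}$ in $f$ have signs $+,-,+$. This is a contradiction. \qed\\

It follows that each $m$ is a mode of $X_n$ for some $q>0$, and that the modes
increase weakly with $q$. For such a $q$ we have $\PP(X_n=m)\ge n^{-2}$.
Therefore, for every event $E$,
\begin{equation}\label{transfer}
\PP_{n,m}(E)\le n^2\,\PP_n^q(E).
\end{equation}

\begin{lemma}\label{fkg}
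If $s_0+\cdots+s_r=n$, then $T_{s_0}(q)\cdots T_{s_r}(q)/T_n(q)$ is a
nonincreasing function of $q>0$.
\end{lemma}

\noindent{\bf Proof.}
The ratio is the probability under $\PP_n^q$ that the path is at height $0$ at
the times $2s_0,2s_0+2s_1,\ldots$. This is a decreasing event in the
distributive lattice of Dyck paths, ordered pointwise.

Two Dyck paths cannot cross in the middle of a step. So (\ref{path}) gives
$W_q(\omega\vee\omega')W_q(\omega\wedge\omega')=W_q(\omega)W_q(\omega')$. Also
$$[h+1]_q/[h]_q=1+(q^{-1}+\cdots+q^{-h})^{-1}$$
increases with $q$. Thus $W_{q'}/W_q$ is increasing on the lattice when $q'>q$.
By the FKG inequality \cite{fkg}, reweighting by an increasing function cannot
raise the probability of a decreasing event. \qed

\subsection{Estimates}

For $q=e^{-t}\in(0,1)$ put
$$\eps=\prod_{j\ge1}(1-q^j)^3,\qquad a_s=\Bigl(\frac{1-q}4\Bigr)^sT_s(q),\qquad
c_s=\frac{\Cat_s}{4^s}\sim\frac1{\sqrt\pi\,s^{3/2}},$$
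and $K=\lceil7/t^2\rceil$. Note that $\eps\le t^3$. The modular transformation
of Euler's product gives
\begin{equation}\label{eta}
\eps\sim(2\pi/t)^{3/2}e^{-\pi^2/(2t)}\qquad(t\to0).
\end{equation}

\begin{lemma}\label{as}
The sequence $a_s$ is nonincreasing. We have $a_s\ge\eps c_s$ for all $s$, and
$a_s\le\eps c_{s-K}$ for $s\ge K$. If $t\le1$, then
$a_s\le2^{-\lfloor1/t\rfloor}$ for $s\ge1/t$, and with an absolute constant $C$,
\begin{equation}\label{sums}
\sum_{1\le s\le S}s\,a_s\le C(t+\eps\sqrt S),\qquad\sum_{s\ge1}a_s\le Ct .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Formula (\ref{int}) reads
$$a_s=\frac{2\eps}\pi\int_0^\pi\cos^{2s}\theta\,\sin^2\theta
\prod_{j\ge1}\Bigl(1+\frac{\sin^2\theta}{\sinh^2(jt/2)}\Bigr)d\theta .$$
Since $\sum_j\sinh^{-2}(jt/2)\le4\zeta(2)/t^2\le K$, the product lies between
$1$ and $e^{K\sin^2\theta}\le\cos^{-2K}\theta$. Without the product the
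expression equals $\eps c_s$. This proves the first three claims.

Next, $T_s(q)\le(2s-1)!!\le(2s)^s$ gives $a_s\le(st/2)^s$. Taking
$s=\lfloor1/t\rfloor$ and using monotonicity gives the fourth claim. For
(\ref{sums}), the terms with $s\le1/t$ satisfy $sa_s\le ts^22^{-s}$. The terms
with $1/t<s\le2K$ contribute at most $4K^22^{-\lfloor1/t\rfloor}=O(t)$. The
remaining terms satisfy $a_s\le C\eps s^{-3/2}$. \qed\\

In particular $a_s\sim\eps/(\sqrt\pi s^{3/2})$ when $s\to\infty$ and
$st^2\to\infty$. Moreover $a_{s'}=O(a_s)$ whenever $s'\ge2K$ and $s/s'$ is
bounded.

\section{Fixing the number of crossings}

In this section we assume $n\le m=o(n^{3/2})$ and we take
\begin{equation}\label{param}
q=\frac m{m+n},\qquad\sigma^2=\frac{nq}{(1-q)^2},\qquad\mu=\sqrt{8n}\,\eps .
\end{equation}
Then $t\le\log2$, $nt^2\to\infty$, $K=o(n)$, and $\sigma$ is of order
$\sqrt n/t=o(n)$. For a polynomial $f$, let $\langle f\rangle$ be its
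coefficient of degree $m$ divided by $T_{n,m}$.

We use Bender's lemma \cite[Lemma 2]{be}. Let $Y_n$ be integer random variables
whose laws are log-concave without internal zeros. Suppose that
$\beta_n\to\infty$ and that $(Y_n-\alpha_n)/\beta_n$ tends in law to the
standard Gaussian, with density $\phi$. Then
$$\sup_j\bigl|\beta_n\PP(Y_n=j)-\phi((j-\alpha_n)/\beta_n)\bigr|\to0 .$$

\begin{lemma}\label{local}
Fix $r\ge0$ and let $s_0+\cdots+s_r=n$. For $n$ large,
\begin{equation}\label{upper}
\langle T_{s_0}\cdots T_{s_r}\rangle\le C_r\,\frac{a_{s_0}\cdots a_{s_r}}{a_n}.
\end{equation}
For fixed $\delta>0$, uniformly over $s_0,\ldots,s_r\ge\delta n$,
\begin{equation}\label{equiv}
\langle T_{s_0}\cdots T_{s_r}\rangle\sim\frac{a_{s_0}\cdots a_{s_r}}{a_n}.
\end{equation}
If $m/n\to\infty$, then (\ref{equiv}) still holds when some of the $T_{s_i}$
are replaced by $I_{s_i}$.
\end{lemma}

\noindent{\bf Proof.}
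Let $Y$ be a sum of a bounded number of independent variables $X_{s_i}$, each
with $\delta n\le s_i\le n$, and let $s=\sum s_i$. Fix a real $u$ and put
$q'=qe^{u/\sigma}$. Since
$$\frac d{dt}\log\eps=3\sum_{j\ge1}\frac j{e^{jt}-1}=O(t^{-2})$$
and $\sigma t^2\to\infty$, we have $\eps(q')\sim\eps(q)$. Lemma \ref{as} then
gives
$$\EE\,e^{uY/\sigma}=\prod_i\frac{T_{s_i}(q')}{T_{s_i}(q)}
\sim\Bigl(\frac{1-q}{1-q'}\Bigr)^s
=\exp\Bigl(\frac sn\Bigl(\frac{um}\sigma+\frac{u^2}2\Bigr)+o(1)\Bigr).$$
So $Y$ is asymptotically Gaussian, with mean $sm/n$ and variance $\sigma^2s/n$.
Its law is log-concave, being a convolution of the laws of Lemma \ref{lc}, and
Bender's lemma applies. The $s_i$ may be arbitrary sequences, so the
conclusions are uniform. We obtain $\max_j\PP(Y=j)=O(1/\sigma)$, and
$\PP(Y=m)\sim1/(\sigma\sqrt{2\pi})$ when $s=n$.

Now for any $s_0+\cdots+s_r=n$,
$$\langle T_{s_0}\cdots T_{s_r}\rangle=\frac{a_{s_0}\cdots a_{s_r}}{a_n}\cdot
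\frac{\PP(X_{s_0}+\cdots+X_{s_r}=m)}{\PP(X_n=m)} .$$
This gives (\ref{equiv}). For (\ref{upper}), some $s_i$ is at least $n/(r+1)$,
and we condition on all the other summands.

Finally, $T_s-\sum_{0<j<s}T_jT_{s-j}\le I_s\le T_s$ coefficientwise. Apply
(\ref{upper}) with one more factor. The relative error made by replacing
$T_{s_i}$ with $I_{s_i}$ is at most a constant times
$$\sum_{0<j<s_i}\frac{a_ja_{s_i-j}}{a_{s_i}}=O\Bigl(\sum_{j\ge1}a_j\Bigr)=O(t).$$
This tends to $0$ when $m/n\to\infty$. \qed\\

\noindent{\bf Proof of Proposition \ref{enum}.}
We have $T_{n,m}=q^{-m}T_n(q)\PP(X_n=m)$ and
$T_n(q)\sim\eps\Cat_n(1-q)^{-n}$. Both $\PP(X_n=m)$ and, by Stirling's formula,
$\binom{n+m-1}mq^m(1-q)^n$ are equivalent to $1/(\sigma\sqrt{2\pi})$. \qed\\

The local limit theorem also puts the modes of $X_n$ at $m+o(n)$. With the
remark after Lemma \ref{lc}, this gives the following.

\begin{lemma}\label{mode}
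Let $n\le m_0=o(n^{3/2})$ and $q_0=m_0/(m_0+n)$, with $n$ large. If
$m\le m_0-n$, then (\ref{transfer}) holds for some $q\le q_0$. If $m\ge m_0+n$,
then it holds for some $q\ge q_0$.
\end{lemma}

We end by relating $\mu$ to $x_n$. When $m/n\to\infty$ we have
$1/t=m/n+1/2+o(1)$, and (\ref{eta}) gives
\begin{equation}\label{mu}
\mu^2=8n\eps^2\sim8n\,(2\pi m/n)^3\,e^{-\pi^2m/n-\pi^2/2}.
\end{equation}
So $x_n\to x$ implies $\mu^2\to64\pi^{-3}e^{-x-\pi^2/2}$. Since $\mu$ decreases
with $m$, we get $\mu\to\infty$ when $x_n\to-\infty$, and $\mu\to0$ when
$x_n\to+\infty$.

\section{The critical window}

Here $m/n\to\infty$ and $m=O(n\log n)$, and we keep the notation (\ref{param}).
Take a diagram with law $\PP_{n,m}$, and $k$ independent uniform points of
$[2n]$, called marks and labelled by $[k]$. The \emph{trace} of an interval is
the set of marks that it contains. For $\emptyset\ne A\subseteq[k]$, let $N_A$
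be the number of inner spans with trace $A$. We compare these variables with the
$M_A$ of Section 2, taken at the time $\mu$ of (\ref{param}).

\begin{proposition}\label{moments}
Fix $k$ and nonnegative integers $r_A$ with sum $r\ge1$. Then
$$\EE\prod_A\binom{N_A}{r_A}=O\bigl((t+\mu)^r\bigr).$$
If $\mu$ stays bounded away from $0$, then
$$\EE\prod_A\binom{N_A}{r_A}=(1+o(1))\,\EE\prod_A\binom{M_A}{r_A}.$$
\end{proposition}

\noindent{\bf Proof.}
We count the families of $r$ inner spans in which $r_A$ members have trace $A$,
for each $A$. We may assume that any two sets with $r_A>0$ are nested or
disjoint, since otherwise both products vanish.

Adjoin $[2n]$ to such a family as a root, denoted by $0$. Inclusion then defines
a rooted tree with $r+1$ nodes, and this tree is determined by the $r_A$. Attach
each mark to the smallest node containing it. Suppose that the node $v$ has
$j_v$ children and $k_v$ attached marks, and put $d_v=j_v+k_v$. Then
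$$d_v\ge1,\qquad\sum_vj_v=r,\qquad\sum_vd_v=r+k .$$

Removing from $v$ the intervals of its children leaves a diagram of size
$s_v\ge1$. By Lemma \ref{span}, for $v\ne0$ this is an arbitrary indecomposable
diagram, and the children sit in its $g_v=2s_v-1$ interior gaps. For $v=0$ it is
an arbitrary diagram, and the children sit in the $g_0=2s_0$ gaps that follow
its points. Every choice of these data gives back a diagram with a family of
inner spans. Children are distinguished by their traces, and several of them may
share a gap. With $y_v=s_v/n$ we obtain
\begin{equation}\label{exact}
\EE\prod_A\binom{N_A}{r_A}=\sum_{\sum s_v=n}
\Bigl\langle T_{s_0}\prod_{v\ne0}I_{s_v}\Bigr\rangle
\prod_vg_v(g_v+1)\cdots(g_v+j_v-1)\,y_v^{k_v}.
\end{equation}

By (\ref{upper}), each term is at most $Cn^ra_n^{-1}\prod_vy_va_{s_v}$. Choose a
node $v^*$ with $s_{v^*}\ge n/(r+1)$, so that $a_{s_{v^*}}=O(a_n)$. The term is
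then $O(\prod_{v\ne v^*}s_va_{s_v})$. By (\ref{sums}) the whole sum is
$O((t+\mu)^r)$. For $\delta<1/(r+1)$, the same bound shows that the terms with
some $y_v<\delta$ contribute at most
$$C\,(t+\mu\sqrt\delta)(t+\mu)^{r-1},$$
with $C$ independent of $\delta$.

When all $y_v\ge\delta$, Lemmas \ref{as} and \ref{local} show that the term is
uniformly equivalent to
$$(2n)^r\Bigl(\frac\eps{\sqrt\pi\,n^{3/2}}\Bigr)^r\prod_vy_v^{d_v-3/2}.$$
These terms form a Riemann sum for a Dirichlet integral. Let $n\to\infty$ and
then $\delta\to0$. If $\mu$ stays bounded away from $0$, we find that
(\ref{exact}) is equivalent to
\begin{equation}\label{limit}
\Bigl(\frac\mu{\sqrt{2\pi}}\Bigr)^r\,
\frac{\prod_v\Gamma(d_v-\frac12)}{\Gamma(k+\frac{r-1}2)}
=\Bigl(\frac\mu{\sqrt2}\Bigr)^r\,\frac{2^{1-k}\sqrt\pi}{\Gamma(k+\frac{r-1}2)}
\prod_v(2d_v-3)!! .
\end{equation}
Here we used $\Gamma(d-\frac12)=2^{1-d}\sqrt\pi\,(2d-3)!!$.

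We now turn to the continuum tree. There are $\prod_v(2d_v-3)!!$ binary shapes
in which every $A$ with $r_A>0$ corresponds to an edge, because each node is
resolved independently into a binary tree. Given the edge lengths, the $M_A$ are
independent Poisson variables. So each of these shapes contributes
$$\mu^r\int_0^\infty\frac{\ell^{\,r+2k-2}}{(r+2k-2)!}\,\ell e^{-\ell^2/2}\,d\ell
=\mu^r\,\frac{2^{k-1+r/2}\,\Gamma(k+\frac r2)}{\Gamma(2k-1+r)}$$
to $\EE\prod_A\binom{M_A}{r_A}$. By the duplication formula for $\Gamma$, the
total is exactly (\ref{limit}). \qed\\

\noindent{\bf Proof of Theorem \ref{main}(ii).}
By (\ref{mu}), $\mu$ converges to the value in the theorem. The $M_A$ have
finite exponential moments, so Proposition \ref{moments} implies that $(N_A)$
converges in law to $(M_A)$. By Lemma \ref{span}, the partition of the $k$ marks
into components is obtained from $(N_A)$ by the rule that gives the partition of
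the $k$ leaves from $(M_A)$. Hence these partitions converge in law for every
$k$. By the continuity theorem for Kingman's correspondence
\cite[Proposition 2.9]{ber}, this is equivalent to the convergence in law of the
ranked masses. \qed\\

The case $k=1$ also controls both sides of the window. Write $N=N_{\{1\}}$. The
mark is in the component of the point $1$ exactly when $N=0$. By rotation
invariance,
\begin{equation}\label{two}
\PP(N=0)=\EE\sum_i(L_i/n)^2 .
\end{equation}

\begin{proposition}\label{sides}
Suppose that $m/n\to\infty$ and $m=O(n\log n)$. If $x_n\to-\infty$, then
$L_1/n\to0$ in probability. If $x_n\to+\infty$, then $L_1/n\to1$ in probability.
\end{proposition}

\noindent{\bf Proof.}
In the first case $\mu\to\infty$. Proposition \ref{moments} gives
$\EE(N/\mu)^r\to\EE R^r$ for all $r$, where $R$ has density
$\ell e^{-\ell^2/2}$. The law of $R$ is determined by its moments and has no
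atom at $0$. Hence $\PP(N=0)\to0$.

In the second case $\EE N=O(t+\mu)\to0$. We conclude in both cases by
(\ref{two}), since $(L_1/n)^2\le\sum_i(L_i/n)^2\le L_1/n$. \qed

\section{Below the threshold}

\subsection{The upper bound}

The parametrization below is the one used for the $q$-Gaussian law in
\cite{abbl}. We may assume $m\le n\log n$, since otherwise the bound exceeds
$n$. Put $m_0=m+n$, and let $q_0,t_0,\eps_0$ be the corresponding parameters.
By Lemma \ref{mode}, (\ref{transfer}) holds for some $q\le q_0$. We work with
this $q$, for which $\eps\ge\eps_0$.

Let $\kappa_s$ be the sum of the weights of the connected diagrams of size $s$.
Put $\Phi(z)=1+\sum_{s\ge1}\kappa_sz^s$ and $T(u)=\sum_nT_n(q)u^n$. If the
component of the point $1$ has $s$ chords, then the gap after each of its $2s$
points holds an arbitrary diagram. Therefore $T(u)=\Phi(uT(u)^2)$. Put
$u_0=(1-q)/4$ and $z_0=u_0T(u_0)^2$. The probability that this component has
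$s$ chords is
\begin{equation}\label{root}
\frac{\kappa_s\,[u^{n-s}]T(u)^{2s}}{T_n(q)}\le\frac{\kappa_sz_0^s}{a_n}.
\end{equation}

We show that $\Phi$ converges a little beyond $z_0$. Consider the entire
function
$$\Theta(w)=\sum_{j\ge0}(-1)^jq^{\binom{j+1}2}w^{2j+1}.$$
For $0<w\le1$ and $u=(1-q)/(w+w^{-1})^2$, summing (\ref{TR}) over $n$ gives
$T(u)=(w+w^{-1})\Theta(w)$. Hence, for small $w$,
\begin{equation}\label{Phi}
\Phi\bigl((1-q)\Theta(w)^2\bigr)=(w+w^{-1})\Theta(w),
\end{equation}
and $z_0=(1-q)\Theta(1)^2$, where $0<\Theta(1)\le1$.

On $(0,1)$ we have $\Theta(w)=\sum_n4^na_n(w+w^{-1})^{-2n-1}$, so $\Theta$ and
$\Theta'$ are positive there. Jacobi's identity gives
$$\Theta'(1)=\sum_{j\ge0}(-1)^j(2j+1)q^{\binom{j+1}2}=\eps .$$
For $1\le w\le e^{t_0/4}$ we have
$$|\Theta''(w)|\le\sum_{j\ge1}6j^2e^{-t_0j^2/2}\le B:=C_0t_0^{-3/2},$$
with an absolute constant $C_0\ge2$. Put $h=\eps_0/(2B)$, which is at most
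$t_0/4$. Then $\Theta'\ge\eps_0/2$ on $[1,1+h]$. So $z_1=(1-q)\Theta(1+h)^2$
satisfies $z_1/z_0\ge1+\eps_0h$.

Since $\Theta'>0$ on $(0,1+h]$, formula (\ref{Phi}) continues $\Phi$
analytically along $(0,z_1]$. The coefficients of $\Phi$ are nonnegative. By
Pringsheim's theorem, $\Phi$ converges at $z_1$ and (\ref{Phi}) holds at
$w=1+h$. In particular $\Phi(z_1)\le9$, and
$$\kappa_sz_0^s\le9\,(1+\eps_0h)^{-s}.$$

By (\ref{eta}) and $1/t_0\le m/n+2$, we have $\eps_0h\ge c\,e^{-\pi^2m/n}$ for
an absolute constant $c>0$. We also have $a_n\ge\eps_0c_n\ge n^{-O(1)}$.
Combining (\ref{root}), rotation invariance and (\ref{transfer}), we get
$$\PP_{n,m}(L_1\ge s)\le n^{O(1)}\bigl(1+c\,e^{-\pi^2m/n}\bigr)^{-s},$$
where the implied constant is absolute. This proves the first part of Theorem
\ref{sub}.

\subsection{The lower bound}

We return to the parameters (\ref{param}), now with $t\to0$ and
$\mu\to\infty$. Fix $\delta\in(0,1)$ and put $S=\delta\eps^{-2}$. For $n$ large,
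$2K\le S\le n/2$. By (\ref{upper}), the expected number of closed intervals of
size $s$ is
$$(2n-2s+1)\langle T_sT_{n-s}\rangle\le C\,(2n-2s+1)\,a_sa_{n-s}/a_n .$$
By (\ref{sums}), the expected number of chords that lie in a closed interval of
size at most $S$ is $O(n(t+\sqrt\delta))$. Splitting the sum at $s=n/2$, the
expected number of closed intervals of size greater than $S$ is
$$O\bigl(n\eps S^{-1/2}\bigr)+O(1+\mu)=O\bigl(n\eps^2/\sqrt\delta\bigr).$$

By Markov's inequality, two things hold with probability
$1-O(\sqrt\delta)-o(1)$. At least $n/2$ chords belong to components whose span
has size greater than $S$, and there are at most $n\eps^2/\delta$ such
components. Then $L_1\ge\delta\eps^{-2}/2$. By (\ref{mu}), $\eps^{-2}$ is of
order $(n/m)^3e^{\pi^2m/n}$. Letting $\delta\to0$ completes the proof of
Theorem \ref{sub}. \qed

\section{Above the threshold}

It remains to treat large $m$, where Section 4 need not apply. We use the
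monotonicity of the weighted paths instead.

\begin{proposition}\label{dense}
If $11\,n\log n\le m\le\binom n2$, then $L_1/n\to1$ in probability.
\end{proposition}

\noindent{\bf Proof.}
Put $m_0=\lceil10\,n\log n\rceil$. In this proof $t$ and $a_s$ are evaluated at
$q_0=m_0/(m_0+n)$. Put $b=\lceil1/t\rceil$, so that $b=O(\log n)$ and
$a_b=O(n^{-6})$ by Lemma \ref{as}. By Lemma \ref{mode}, (\ref{transfer}) holds
for some $q\ge q_0$. It is enough to show that, for each $\delta>0$,
$$\PP_n^q(L_1<n-b-\delta n)=o(n^{-2}).$$

Take disjoint intervals with $2s_1,\ldots,2s_r$ points, and put
$s_0=n-s_1-\cdots-s_r$. By Lemma \ref{fkg},
\begin{equation}\label{closed}
\PP_n^q(\text{all of them are closed})=\frac{T_{s_0}(q)\cdots T_{s_r}(q)}{T_n(q)}
\le\frac{a_{s_0}\cdots a_{s_r}}{a_n}.
\end{equation}
Recall that $a_s\le Ca_n$ for $s\ge n/2$. The case $r=1$ shows that a closed
interval with size between $b$ and $n-b$ exists with probability
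$O(n^2a_b)=o(n^{-2})$.

Assume that there is none. Let $J$ be a minimal closed interval of size greater
than $n-b$. Every closed interval strictly inside $J$ has size less than $b$. So
$J$ is indecomposable for $n$ large, and it is the span of a component. The
nonempty interior gaps of this component are disjoint closed intervals of size
less than $b$. If $L_1<n-b-\delta n$, their total size is at least $\delta n$.

Put $r=\lceil\log n\rceil$. Let $V$ be the sum of $s_1\cdots s_r$ over all
ordered $r$-tuples of disjoint nonempty closed intervals whose sizes $s_i$ are
less than $b$. In the situation above,
$$V\ge(\delta n-rb)^r\ge(\delta n/2)^r .$$
On the other hand, (\ref{closed}) and (\ref{sums}) give
$$\EE V\le C\Bigl(2n\sum_{1\le s<b}sa_s\Bigr)^r\le C\,(C'nt)^r,$$
with absolute constants $C$ and $C'$. By Markov's inequality the situation has
probability at most $C(2C't/\delta)^r$. This is $o(n^{-2})$ because $t\to0$.
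\qed\\

\noindent{\bf Proof of Theorem \ref{main}(i) and (iii).}
It suffices to argue along subsequences. In (i) we may assume that either
$m=O(n)$ or $m/n\to\infty$. Theorem \ref{sub} covers the first case and
Proposition \ref{sides} the second. In (iii) we may assume that either
$m\le11\,n\log n$ or $m\ge11\,n\log n$. These cases are Propositions
\ref{sides} and \ref{dense}. \qed

\section{Conclusion}

We close with three questions that the arguments above do not answer.
\begin{itemize}
\item Does the same transition occur for permutations with a prescribed numberof crossings in the sense of \cite{co}? The path encoding is available there,
but our proof of Lemma \ref{lc} does not carry over.
\item Can the diagrams with different $m$ be coupled so that, across the
window, the component sizes converge as a process to the standard additive
coalescent?
\item What is the limit law of $L_1$ below the window? Theorem \ref{sub}
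determines it only up to logarithmic factors.
\end{itemize}

\end{document}
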